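\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\S{{\mathcal S}}
\renewcommand\P{{\mathcal P}}
\newcommand\fp{\mathrm{fp}}
\newcommand\exc{\mathrm{exc}}
\newcommand\crs{\mathrm{cr}}
\newcommand\ld{\mathrm{ld}}
\newcommand\lis{\mathrm{lis}}
\newcommand\rk{\mathrm{rank}}
\newcommand\krat{\varphi_K}

\title[Labelled fixed points and excedances]{Labelled fixed points and excedances, and forbidden patterns of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give each entry of a permutation an explicit integer label, and prove that the labels of the fixed points, excedances and deficiencies have the same joint distribution in 321-avoiding and in 132-avoiding permutations. This refines a theorem of Elizalde as far as possible, since in both classes the labels determine the permutation.

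We then prove that no other pair of patterns, of any length, has this property. In fact $\{321,132\}$ is the only pair whose avoiders have the same joint distribution of fixed points, excedances and one further statistic, given by the last descents of a permutation and of its inverse.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. An \emph{occurrence} of a pattern $\sigma\in\S_k$ in a permutation $\pi=\pi_1\cdots\pi_n\in\S_n$ is a subsequence of $\pi$ whose terms compare with one another as those of $\sigma$ do. If there is one, $\pi$ \emph{contains} $\sigma$. The permutations of length $n$ with no occurrence \emph{avoid} $\sigma$, and they form the set $\S_n(\sigma)$. For instance, $35142$ contains $321$, as the subsequence $542$ shows, while $23147586$ avoids it.

A position $i$ is a \emph{fixed point}, an \emph{excedance} or a \emph{deficiency} of $\pi$ according to whether $\pi_i=i$, $\pi_i>i$ or $\pi_i<i$. The first two kinds are counted by $\fp(\pi)$ and $\exc(\pi)$. The \emph{last descent} $\ld(\pi)$ is the largest $i$ with $\pi_i>\pi_{i+1}$, or $0$ for the identity; on $\S_n(321)$ it was studied in \cite{AR04}. We put
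$$\mu(\pi)=\min\{\ld(\pi),\ld(\pi^{-1})\}.$$

Both $\S_n(321)$ and $\S_n(132)$ are counted by the Catalan number $C_n$ (\cite{Knu73}). Robertson, Saracino and Zeilberger \cite{RSZ02} found that $\fp$ has the same distribution on these two sets, and Elizalde \cite{Eli02} proved the same for the pair $(\fp,\exc)$. Bijective proofs followed in \cite{EP04,ED03,BS10}; see also \cite{Sar10}. The bijection of Elizalde and Pak \cite{EP04} gives more: it sends the length $\lis(\pi)$ of a longest increasing subsequence to $n$ minus the \emph{rank}, which is the largest $r$ such that the first $r$ entries all exceed $r$. Rakotomamonjy \cite{Rak18} showed that it also preserves the number $\crs(\pi)$ of \emph{crossings}, that is, of pairs $i<j$ with $j<\pi_i<\pi_j$ or $\pi_i<\pi_j\le i$. These are the strongest refinements we know of. A recent survey is \cite{Vat26}.

Sets of patterns of length 3 are treated in \cite{Eli04}. For longer patterns, Elizalde and Pak ask at the end of \cite{EP04} whether similar refined coincidences occur. We are not aware of an earlier answer that covers all lengths.

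In this paper we first give a refinement that implies the results above on $321$ and $132$ and cannot be refined further. We then show that it holds for no other pair of patterns, and that $(\fp,\exc,\mu)$ already separates every other pair. The question for $(\fp,\exc)$ alone is not settled here; see the note at the end.

The first result uses \emph{Dyck paths}, which consist of $n$ steps $(1,1)$ and $n$ steps $(1,-1)$, start on the $x$-axis, and stay weakly above it. Each up-step is paired with the first later down-step that returns to its starting height. Following \cite{Eli02}, the horizontal segment from the start of the one to the end of the other is called a \emph{tunnel}. We write $C(t)=\sum_{n\ge0} C_nt^n$, so that $C=1+tC^2$, and we abbreviate generating function as GF.

\section{Statement of the main theorems}

Define the \emph{label} of position $i$ in $\pi\in\S_n$ to be
$$\ell_i(\pi)=|\pi_i-i|+\#\{j\le i:\ \pi_j\le\pi_i\}.$$
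Let $F(\pi)$, $E(\pi)$ and $D(\pi)$ be the multisets of labels of the fixed points, the excedances and the deficiencies. We call this triple the \emph{profile} of $\pi$. For example, $23147586\in\S_8(321)$ and $78453621\in\S_8(132)$ both have profile $(\{4\},\{2,3,7,8\},\{3,6,8\})$.

Given three subsets $F,E,D$ of $[n]$, let
$$h_j=j-|F\cap[j]|-|E\cap[j]|-|D\cap[j]|\qquad(0\le j\le n).$$
The triple is \emph{admissible} if every $h_j$ is nonnegative, $h_n=0$, and $F$ consists exactly of those $j$ for which $h_{j-1}=h_j=0$.

\begin{theorem}\label{th:profile}
The profile maps each of $\S_n(321)$ and $\S_n(132)$ bijectively onto the set of admissible triples. In particular, the polynomial
$$\sum_{\pi\in\S_n(\sigma)}\ \prod_{j\in F(\pi)}x_j\prod_{j\in E(\pi)}q_j\prod_{j\in D(\pi)}z_j$$
is the same for $\sigma=321$ and for $\sigma=132$.
\end{theorem}

Setting $x_j=x$, $q_j=q$ and $z_j=1$ gives the theorem of \cite{Eli02}. Our second theorem contains the converse.

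\begin{theorem}\label{th:only}
Let $\sigma$ and $\tau$ be distinct patterns of arbitrary lengths. The following are equivalent.
\begin{itemize}
\item[(a)] $\{\sigma,\tau\}=\{321,132\}$.
\item[(b)] For all $n$, the profile has the same distribution on $\S_n(\sigma)$ and $\S_n(\tau)$.
\item[(c)] For all $n$, the triple $(\fp,\exc,\mu)$ has the same distribution on $\S_n(\sigma)$ and $\S_n(\tau)$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:profile} is proved in sections \ref{sec:321} and \ref{sec:132}. The encodings by paths used there are known, and we claim no novelty for the resulting bijection. What is new is the label, which is given by one formula on all of $\S_n$ and so makes sense for any forbidden pattern. In section~\ref{sec:stats} we recover the earlier statistics from the profile.

Most of the work goes into showing that (c) implies (a). In section~\ref{sec:contain} we count excedances in the permutations that contain $\sigma$ and whose last descent is at most $\ld(\sigma)+1$. The GFs turn out to be rational. In section~\ref{sec:recover} we read $\sigma$ off from their expansions at $t=1$.

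\section{Counting 321-avoiding permutations according to the profile}\label{sec:321}

For any permutation, the definition of the label can be rewritten as
\begin{equation}\label{label}
\ell_i(\pi)=\begin{cases}\pi_i-\#\{j<i:\pi_j>\pi_i\}&\text{if }\pi_i\ge i,\\
i-\#\{j>i:\pi_j<\pi_i\}&\text{if }\pi_i\le i.\end{cases}
\end{equation}
The second of the two subtracted counts exceeds the first by $\pi_i-i$.

Let $\pi\in\S_n(321)$. One of the two counts must vanish, so an entry with $\pi_i\ge i$ is larger than all earlier entries, and an entry with $\pi_i\le i$ is smaller than all later ones. Hence $\ell_i(\pi)=\max\{i,\pi_i\}$. In other words, $F$ is the set of fixed points, $E$ is the set of values of the excedances, and $D$ is the set of positions of the deficiencies. These sets determine $\pi$, because the excedances form an increasing subsequence and so do the deficiencies.

It also follows that $h_j=\#\{i\le j:\pi_i>j\}$. If $h_{j-1}=h_j=0$ then $\pi_j=j$, and the converse holds because a fixed point is larger than all earlier entries. So the profile is admissible.

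It remains to count admissible triples. As in \cite{FZ90,CEKS13}, view $h_0,\dots,h_n$ as the heights of a path. Step $j$ goes up if $j$ is in none of the three sets, down if $j\in E\cap D$, and is level otherwise. A level step belongs to $F$ at height $0$, and to either $E$ or $D$ at a positive height. The GF for paths with two kinds of level step at every height satisfies $M=1+2tM+t^2M^2$, so $M=C^2$. The GF for admissible triples is therefore
$$\frac{1}{1-t-t^2C^2}=\frac1{1-tC}=C.$$
There are thus $C_n$ of them, which proves Theorem~\ref{th:profile} for $\S_n(321)$.

\section{Counting 132-avoiding permutations according to the profile}\label{sec:132}

We use Krattenthaler's bijection $\krat$ from $\S_n(132)$ to Dyck paths with $2n$ steps (\cite{Kra01}; see \cite{Eli02} for its effect on tunnels). To recover $\pi$ from $\krat(\pi)$, number the up-steps $n,n-1,\dots,1$ from left to right. Then $\pi_i$ is the number of the up-step paired with the $i$-th down-step.

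Draw the path over the interval $[-n,n]$, and identify the tunnel of the $i$-th down-step with the interval $\theta_i$ that it covers. For $j<i$, the tunnel $\theta_j$ lies inside $\theta_i$ if $\pi_j<\pi_i$, and to its left otherwise. For $j>i$, it lies around $\theta_i$ if $\pi_j>\pi_i$, and to its right otherwise. Hence $\theta_i$ has length $2\,\#\{j\le i:\pi_j\le\pi_i\}$. Moreover, the number of steps to its right minus the number to its left is $2(\pi_i-i)$, so its midpoint is $i-\pi_i$. Thus $\ell_i(\pi)$ is the distance from $0$ to the farther end of $\theta_i$, and we have obtained the following.

\begin{lemma}\label{lem:tunnel}
Let $\pi\in\S_n(132)$. Then $F(\pi)$, $E(\pi)$ and $D(\pi)$ have no repeated elements, and in $\krat(\pi)$:
\begin{itemize}
\item $j\in F(\pi)$ if and only if $[-j,j]$ is a tunnel;
\item $j\in E(\pi)$ if and only if a tunnel starts at $-j$ and ends before $j$;
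\item $j\in D(\pi)$ if and only if a tunnel ends at $j$ and starts after $-j$.
\end{itemize}
\end{lemma}

We now read the path from the middle outwards. This is the zigzag reading of Elizalde and Deutsch \cite{ED03}, taken in the opposite direction. Call a step in $[-j,j]$ \emph{free} in that interval if its partner lies outside it. The tunnels contained in $[-j,j]$ are those with label at most $j$, so there are $2h_j$ free steps. Hence $h_j\ge0$ and $h_n=0$. Also, $h_{j-1}=h_j=0$ exactly when the two outer steps of $[-j,j]$ are paired with each other. So the profile is admissible.

Suppose that the tunnels inside $[-j+1,j-1]$ are known. If $j\in F$, the only new tunnel in $[-j,j]$ is $[-j,j]$ itself. If $j\in E$, the step starting at $-j$ is paired with a free step of $[-j+1,j-1]$. This must be the leftmost free step, since the steps lying between two partners are paired among themselves. Likewise, if $j\in D$, the step ending at $j$ is paired with the rightmost free step. By induction the profile determines all the tunnels, and therefore $\pi$.

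The profile is thus an injection from a set of size $C_n$ into the $C_n$ admissible triples. This completes the proof of Theorem~\ref{th:profile}.

\section{Some statistics determined by the profile}\label{sec:stats}

The next proposition holds for all permutations. Its last part is a variant of a known relation between crossings, nestings and inversions (\cite{MV94}).

\begin{prop}\label{prop:stats}
Let $\pi\in\S_n$ have profile $(F,E,D)$.
\begin{itemize}
\item[(i)] The profile of $\pi^{-1}$ is $(F,D,E)$.
\item[(ii)] $\ld(\pi)\le m$ if and only if each of $m+1,\dots,n$ occurs in $F$ or in $D$.
\item[(iii)] $\sum_i\ell_i(\pi)=\binom{n+1}2+\exc(\pi)+\crs(\pi)$.
\end{itemize}
\end{prop}

\begin{proof}
The definition of the label is symmetric in positions and values, which gives (i).

We have $\ld(\pi)\le m$ exactly when each $\pi_i$ with $i>m$ is smaller than all later entries. Such an entry has $\pi_i\le i$ and label $i$. Conversely, suppose that positions $i+1,\dots,n$ hold entries of this kind and that $i$ occurs in $F$ or $D$. By (\ref{label}), the label $i$ can only come from position $i$, and $\pi_i$ is smaller than all later entries. Descending induction gives (ii).

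For (iii), write (\ref{label}) as $\ell_j=\max\{j,\pi_j\}-\nu_j$. We have $\sum_j\max\{j,\pi_j\}=\binom{n+1}2+\sum_jH_j$, where
$$H_j=\#\{i\le j:\pi_i>j\}=\#\{i>j:\pi_i\le j\}.$$
If $\pi_j>j$, the first expression equals $1+\nu_j+\#\{i<j:j<\pi_i<\pi_j\}$. If $\pi_j\le j$, the second equals $\nu_j+\#\{i>j:\pi_j<\pi_i\le j\}$. Now sum over $j$.
\end{proof}

So the profile determines $\fp$, $\exc$, $\crs$, $\ld(\pi)$ and $\ld(\pi^{-1})$. This gives the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem~\ref{th:only}, as well as the result of \cite{Rak18}. By (i), the involutions in either class are the permutations with $E=D$, so Theorem~\ref{th:profile} restricts to involutions. The refinement of \cite{EP04} holds jointly with all of this.

\begin{prop}
If $\pi\in\S_n(321)$ and $\pi'\in\S_n(132)$ have the same profile, then $\lis(\pi)=n-\rk(\pi')$.
\end{prop}

\begin{proof}
Let $\alpha_j$ and $\beta_j$ count the tunnels of $\krat(\pi')$ contained in $[-j,0]$ and in $[0,j]$. The other tunnels contained in $[-j,j]$ pass over $0$. Let $c^F_j,c^E_j,c^D_j$ count those of each of the three types in Lemma~\ref{lem:tunnel}. The number of free steps in the left half of $[-j,j]$ is
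$$\lambda_j=j-2\alpha_j-c^F_j-c^E_j-c^D_j.$$
Let $I_j$ and $J_j$ be the lengths of the longest increasing subsequences of $\pi$ with all values, respectively all positions, at most $j$. We show by induction that $I_j=j-\alpha_j$ and $J_j=j-\beta_j$. By symmetry it is enough to treat $I_j$.

If $j\notin E$, then $I_j=I_{j-1}+1$ and $\alpha_j=\alpha_{j-1}$. Otherwise $j=\pi_i$ with $i<j$, and $I_j=\max\{I_{j-1},J_i\}$. The excedances with position at most $i$ are those with value at most $j$, so
$$i-\beta_i-c^D_i-c^F_i=\alpha_{j-1}+c^E_{j-1}+1.$$
There is no fixed point between $i$ and $j$, so $c^F_i=c^F_{j-1}$. The induction hypothesis now gives
$$I_{j-1}-J_i=\lambda_{j-1}-1+c^D_{j-1}-c^D_i.$$
If $\lambda_{j-1}>0$, then $I_j=I_{j-1}$ and $\alpha_j=\alpha_{j-1}+1$, as required.

If $\lambda_{j-1}=0$, then $\alpha_j=\alpha_{j-1}$, and we need $c^D_{j-1}=c^D_i$. Suppose not, and let $p<j$ be the last index with $c^D_p>c^D_{p-1}$, so that $p>i$. The right half of $[-p,p]$ has no free steps, so $\lambda_p=2h_p$. From $p$ to $j-1$ the number $\lambda$ drops only at elements of $E$, and by one each time. These elements are values of $\pi$ in positions before $i$, so there are fewer than $h_p$ of them. Hence $\lambda_{j-1}>0$, a contradiction.

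Finally, $\krat(\pi')$ has height $n-2\alpha_n$ at its midpoint, and this height equals $n-2\,\rk(\pi')$ by \cite[Section 3]{EP04}.
\end{proof}

\section{Counting permutations that contain a pattern and have an early last descent}\label{sec:contain}

For $M\ge1$, let $\P_M$ be the set of permutations of length at least $M$ with $\ld\le M$. The first $M$ entries of $\pi\in\P_M$ form its \emph{head}. The remaining ones, which increase, form its \emph{tail}. From now on, \emph{entry $j$} means the $j$-th smallest entry of the head. For $0\le j\le M$, the \emph{gap} $g_j$ is the number of tail entries that exceed exactly $j$ head entries. The pattern of the head and the vector of gaps can be chosen freely, and together they determine $\pi$.

Call a head entry \emph{low} if it is not an excedance. The tail has no excedances, so there are $M-\exc(\pi)$ low entries. For $A\subseteq\P_M$ define
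$$N(A)=\sum_{\pi\in A}t^{|\pi|},\qquad X(A)=\sum_{\pi\in A}(M-\exc(\pi))\,t^{|\pi|},$$
where $|\pi|$ is the length. When $A$ consists of all the permutations in $\P_M$ that contain $\sigma$, we write $N^\sigma_M$ and $X^\sigma_M$. Our aim is to compute $X_M^\sigma$ for $M=\ld(\sigma)$ and $M=\ld(\sigma)+1$.

Put $s=1-t$. For $j,d\ge0$ let
$$f_j(d)=\binom{d+j-1}{d}t^ds^j,\qquad b_j(d)=f_j(0)+\dots+f_j(d),$$
and let both be $0$ for $d<0$. Thus $f_j(d)/s^j$ is the GF for $j$-tuples of nonnegative integers with sum $d$. Both polynomials are $O(s^j)$ as $s\to0$, and for $j\ge1$, $d\ge0$,
\begin{equation}\label{lead}
f_j(d)=\binom{d+j-1}{j-1}s^j+O(s^{j+1}),\qquad b_j(d)=\binom{d+j}{j}s^j+O(s^{j+1}).
\end{equation}

For $\kappa\in\P_M$, let $K_M(\kappa)$ be the set of permutations in $\P_M$ that have the same head pattern as $\kappa$ and whose gaps are at least those of $\kappa$. Suppose that entry $j$ of $\kappa$ has position $p_j$ and value $w_j$. In $\pi\in K_M(\kappa)$ it has the same position, and its value is $w_j$ plus the total excess in $g_0,\dots,g_{j-1}$. Therefore
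\begin{equation}\label{cone}
N(K_M(\kappa))=\frac{t^{|\kappa|}}{s^{M+1}},\qquad X(K_M(\kappa))=\frac{t^{|\kappa|}}{s^{M+1}}\sum_{j=1}^Mb_j(p_j-w_j).
\end{equation}

Now fix $\sigma\in\S_k$ with $m=\ld(\sigma)\ge1$, and view it in $\P_m$. Let $\gamma_0,\dots,\gamma_m$ be its gaps, let its entry $j$ have position $p_j$ and value $w_j$, and put $d_j=p_j-w_j$. In an occurrence of $\sigma$ in $\pi\in\P_M$, the $m$-th term is followed by a smaller one, so it lies in the head. This is impossible if $M<m$. If $M=m$, it forces the first $m$ terms to be the whole head. We have shown the following.

\begin{lemma}\label{lem:first}
If $M<m$, then $N^\sigma_M=0$. The permutations in $\P_m$ that contain $\sigma$ are those in $K_m(\sigma)$, so
$$N^\sigma_m=\frac{t^k}{s^{m+1}},\qquad X^\sigma_m=\frac{t^k}{s^{m+1}}\sum_{j=1}^mb_j(d_j).$$
\end{lemma}

This only involves the differences $p_j-w_j$. To see the positions themselves we go one step further. Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one.

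\begin{lemma}\label{lem:second}
Let $c=\sigma_{m+1}-1$. Then
$$\frac{s^{m+1}}{t^{k+1}}\,X^\sigma_{m+1}=U+\sum_{j=1}^mT_j+Z,$$
where
\begin{align*}
U&=\binom{m+2}2+(m+1)\frac{s^{m+1}}{t^k}\,\frac{d}{dt}\bigl(tX^\sigma_m\bigr),\\
T_j&=p_j\Bigl(k+1-w_j+(m+1-j)\frac ts\Bigr)f_j(d_j+1)-p_j(m+1-p_j)f_j(d_j)-\frac{V_j}s,\\
V_j&=b_j(d_j)+b_j(d_j+1)+b_{j+1}(d_j)+b_{j+1}(d_j-1)\\
&\qquad+2\sum_{v>j}b_j\bigl(d_j+\chi(p_v<p_j)\bigr)+2\sum_{v<j}b_{j+1}\bigl(d_j-\chi(p_v>p_j)\bigr),\\
Z&=\frac st\Bigl(b_c(m-c)+\sum_{j\le c}b_j(d_j)+\sum_{j>c}b_{j-1}(d_j)\Bigr),
\end{align*}
and all summation indices lie in $[m]$.
\end{lemma}

\begin{proof}
For $v\in[m+1]$, let $A_v$ be the set of $\pi\in\P_{m+1}$ such that deleting entry $v$ and standardizing gives an element of $K_m(\sigma)$. This means that the rest of the head has the pattern of the head of $\sigma$, and that
\begin{equation}\label{gaps}
g_i\ge\gamma_i\ \ (i<v-1),\qquad g_{v-1}+g_v\ge\gamma_{v-1},\qquad g_{i+1}\ge\gamma_i\ \ (i\ge v).
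\end{equation}
Let $B$ be the set of permutations in $\P_{m+1}$ that contain $\sigma$ and lie in no $A_v$.

We need a standard fact about deletions (compare \cite{RW03}). Deleting the value $v$ or the value $v'>v$ from a permutation gives the same pattern if and only if $v,v+1,\dots,v'$ occupy consecutive positions in monotone order. Indeed, let $q_i$ be the position of $i$. The two patterns agree exactly when replacing $q_i$ by $q_{i+1}$ for $v\le i<v'$ changes no comparison. This says that $q_v,\dots,q_{v'}$ is monotone and that no other $q_i$ separates two of its terms.

This fact and (\ref{gaps}) show that $A_v\cap A_{v'}\subseteq A_{v''}$ whenever $v<v''<v'$. So for each $\pi$ the set $\{v:\pi\in A_v\}$ is an interval, and
\begin{equation}\label{incl}
X^\sigma_{m+1}=\sum_{v=1}^{m+1}X(A_v)-\sum_{v=1}^mX(A_v\cap A_{v+1})+X(B).
\end{equation}
We evaluate the three terms, each multiplied by $s^{m+1}/t^{k+1}$.

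A pair $(\pi,v)$ with $\pi\in A_v$ arises in a unique way from some $\rho\in K_m(\sigma)$, of length $n$ say, by inserting a new entry with position in $[m+1]$ and value in $[n+1]$. The new entry is low for $\binom{m+2}2$ of these insertions. A head entry of $\rho$ with position $p$ and value $w$ is low after
$$(m+1)(n+1)\,\chi(w\le p)-p(m+1-p)\,\chi(w=p)+p(n-p)\,\chi(w=p+1)$$
of them. The new entry and the first of these three terms give $U$. For entry $j$, the condition $w=p$ says that the first $j$ gaps of $\rho$ have total excess $d_j$, which gives the term $-p_j(m+1-p_j)f_j(d_j)$. The condition $w=p+1$ says that this excess is $d_j+1$. In that case $n-p$ equals $k+1-w_j$ plus the excess in the other $m+1-j$ gaps. Since $\sum_e et^e=(t/s)\sum_et^e$, we get the first term of $T_j$.

Next, to \emph{inflate} an entry is to replace it by two adjacent entries with consecutive values, in either order. By (\ref{gaps}) and the fact about deletions, $A_v\cap A_{v+1}$ is the disjoint union of the sets $K_{m+1}(\kappa)$, where $\kappa$ is one of the two inflations of entry $v$ of $\sigma$. We apply (\ref{cone}) and follow entry $j$ of $\sigma$. If $v>j$, it keeps its number and value, and moves right when $p_v<p_j$. If $v<j$, its number and value go up by one, and again it moves right when $p_v<p_j$. If $v=j$, its two copies in the two inflations give the first four terms of $V_j$. Hence the second sum in (\ref{incl}) becomes $\sum_jV_j/s$.

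Finally, in a permutation of $B$ every occurrence of $\sigma$ uses the whole head, so $B\subseteq K_{m+1}(\sigma)$. When $\sigma$ is viewed in $\P_{m+1}$, the value $\sigma_{m+1}$ is entry $c+1$, and the gaps on either side of it are $0$ and $\gamma_c-1$. If $\pi\in K_{m+1}(\sigma)$ has an excess in one of these two gaps, then $\pi\in A_{c+1}$. If it has none, then $\pi\in B$. Indeed, (\ref{gaps}) then fails for every $v\ge c+1$. For $v\le c$, the deletion leaves a head that ends with its $c$-th smallest entry, whereas $\sigma_m$ exceeds at least $c$ entries of the head of $\sigma$.

So $B$ is the part of $K_{m+1}(\sigma)$ in which these two gaps are minimal, and $N(B)=t^k/s^m$. There are $c$ unconstrained gaps below $\sigma_{m+1}$. Below $w_j$ there are $j$ of them if $j\le c$, and $j-1$ if $j>c$. Arguing as for (\ref{cone}) gives $Z$.
\end{proof}

For example, for $\sigma=21$ we get $U=3$, $T_1=0$ and $Z=s/t$. Hence $X_2^{21}=t^2(1+2t)/s^2=\sum_{n\ge2}(3n-5)t^n$, in agreement with a direct count.

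\section{Recovering the pattern from the distribution}\label{sec:recover}

Throughout this section $\sigma\ne\tau$ satisfy condition (c) of Theorem~\ref{th:only}. Then so do $\sigma^{-1}$ and $\tau^{-1}$. Taking complements in $\S_n$, the triple $(\fp,\exc,\mu)$ also has the same distribution on the permutations that contain $\sigma$ and on those that contain $\tau$. The smallest $n$ for which such permutations exist shows that $\sigma$ and $\tau$ have the same length $k$ and the same number of fixed points. In particular, neither is the identity.

Fix $M\ge1$. If $\pi$ has more than $M$ deficiencies, then $\ld(\pi^{-1})\ge\exc(\pi^{-1})>M$, so $\pi\in\P_M$ if and only if $\mu(\pi)\le M$. If $\pi\in\P_M$ has at most $M$ deficiencies, then it fixes every $i>2M$, since in the tail the deficiencies precede the fixed points. There are at most $(2M)!$ such permutations of each length. Hence the series $N^\sigma_M-N^\tau_M$ and $X^\sigma_M-X^\tau_M$ have bounded coefficients.

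By Lemma~\ref{lem:first}, it follows that $\ld(\sigma)=\ld(\tau)$. Call this number $m$. A rational series with bounded coefficients has at most a simple pole at $t=1$, so
\begin{equation}\label{small}
s^{m+1}\bigl(X^\sigma_M-X^\tau_M\bigr)=O(s^m)\qquad(M=m,\ m+1).
\end{equation}
We keep the notation of section~\ref{sec:contain} for $\sigma$, and use primes for $\tau$.

Let $a$ be the smallest value that occupies different positions in $\sigma$ and $\tau$, and let $a^*$ be the smallest position that holds different values. Inverting both patterns interchanges $a$ and $a^*$.

\begin{prop}\label{prop:first}
Suppose that $a\le a^*$. Then $a=m-1$. Moreover, after possibly interchanging $\sigma$ and $\tau$, their heads are
$$\omega\ (m-1)\ y\qquad\text{and}\qquad\omega\ y'\ m,$$
where $\omega\in\S_{m-2}$ and $y,y'\ge m+1$.
\end{prop}

Before proving this, we show that it implies Theorem~\ref{th:only}. Inverting if necessary, which does not affect (a), we may assume that $a\le a^*$. The proposition shows that $a^*=m-1=a$. It therefore applies to the inverses too, and gives $\ld(\sigma^{-1})=\ld(\tau^{-1})=m$. Since the tails increase, these last descents are $y-1$ and $y'-1$. So $y=y'=m+1$, and
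\begin{align*}
\sigma&=\omega\ (m-1)\ (m+1)\ m\ (m+2)\cdots k,\\
\tau&=\omega\ (m+1)\ m\ (m-1)\ (m+2)\cdots k.
\end{align*}
The two patterns differ only in a block of three entries, which is a $132$ in $\sigma$ and a $321$ in $\tau$. We must show that $k=m+1$ and $m=2$.

First we count the fixed points of all the permutations of length $k+1$ that contain $\sigma$. By the fact about deletions, and as in (\ref{incl}), we may sum over the $(k+1)^2$ insertions of a new entry and subtract the sum over the $2k$ inflations. A fixed point $i$ is a fixed point after $i^2+(k+1-i)^2$ insertions. An entry whose position and value are $i$ and $i+1$, in either order, becomes one after $i(k-i)$ insertions. No other old entry can become one. The new entry, the entries outside the block, and the inflations outside the block contribute equally for $\sigma$ and $\tau$. The six inflations of $132$ have $8$ fixed points in all, and those of $321$ have $2$. The total for $\sigma$ minus the total for $\tau$ is therefore
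$$(m-1)^2+(k+2-m)^2+2m(k-m)-m^2-(k+1-m)^2-6=2(m+1)(k-m-1).$$
This must vanish, so $k=m+1$.

Now we apply Lemma~\ref{lem:second}. Entries $1,\dots,m-2$ are common to the two patterns, and the remaining data are as follows.
$$\begin{array}{c|ccc}
&(p_{m-1},w_{m-1})&(p_m,w_m)&c\\ \hline
\sigma&(m-1,\,m-1)&(m,\,m+1)&m-1\\
\tau&(m,\,m)&(m-1,\,m+1)&m-2
\end{array}$$
Thus $X_m^\sigma=X_m^\tau$ and $U=U'$. Also $T_j=T'_j$ for $j\le m-2$, and
\begin{align*}
T'_{m-1}-T_{m-1}&=(m-2)f_{m-1}(0)-(m-1)f_{m-1}(1)=s^{m-1}\bigl(m-2-(m-1)^2t\bigr),\\
T'_m-T_m&=-(m-1)s^{m-1},\\
Z'-Z&=\frac st\bigl(b_{m-2}(2)+b_{m-2}(0)-b_{m-1}(1)-b_{m-1}(0)\bigr)=s^{m-1}\Bigl(1+\binom m2t\Bigr).
\end{align*}
The sum of these differences is $-\binom{m-1}2\,t\,s^{m-1}$. By (\ref{small}) it is $O(s^m)$, so $m=2$. Hence $\sigma=132$ and $\tau=321$, as claimed.

\begin{proof}[Proof of Proposition~\ref{prop:first}]
If $a$ were in both tails, its position would be determined by the positions of the smaller values, and so would be the same in $\sigma$ and $\tau$. We may therefore assume that $a$ is entry $j$ of $\sigma$, that is, $w_j=a$. Entries $1,\dots,j-1$ have the same positions and values in both patterns, and $w'_j\ge a$. The patterns differ in position $p_j$, so $p_j\ge a^*\ge a$ and $d_j\ge0$. The largest head entry exceeds $\sigma_{m+1}$, so $w_m\ge m+1>p_m$. Hence $j\le m-1$.

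By Lemma~\ref{lem:first} and (\ref{small}),
$$\sum_{i\ge j}\bigl(b_i(d_i)-b_i(d'_i)\bigr)=O(s^m).$$
By (\ref{lead}), the coefficient of $s^j$ gives $d'_j=d_j$. Call this number $d$. We cannot have $w'_j=a$, because $a$ would then have the same position in both patterns. So
$$\delta:=p'_j-p_j=w'_j-w_j\ge1.$$

Next we compare the expressions of Lemma~\ref{lem:second} modulo $s^j$, which is allowed by (\ref{small}). Put
$$L_i=\#\{v>i:p_v<p_i\}=p_i-1-\#\{v<i:p_v<p_i\}.$$
We claim that only $T_j$ can contribute to the difference.
\begin{itemize}
\item Since $X^\sigma_m-X^\tau_m$ has at most a simple pole, $U-U'=O(s^{m-1})=O(s^j)$.
\item For $i<j$, the term $T_i$ depends only on $k$, $m$, $L_i$ and entries $1,\dots,i$. These entries determine $L_i$, so $T_i=T'_i$.
\item For $i>j$, both $T_i$ and $T'_i$ are $O(s^{i-1})=O(s^j)$.
\item In $Z$ and $Z'$, the summands with index $i\ge j$ contribute $O(s^j)$. If $c=c'$, the other terms agree. If $c\ne c'$, then $\sigma_{m+1}$ and $\tau_{m+1}$ are both at least $a$, so $c,c'\ge a-1\ge j-1$. The summands with $i<j$ again agree, and the terms $b_c(m-c)$ and $b_{c'}(m-c')$ contribute $O(s^j)$.
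\end{itemize}
Hence $T_j-T'_j=O(s^j)$. By (\ref{lead}), the coefficient of $s^{j-1}$ in $T_j$ is
$$\binom{d+j}{j-1}\bigl((m+1-j)p_j-2L_j\bigr)-(2m-2j+1)\binom{d+j}j-\binom{d+j+1}j,$$
and similarly for $T'_j$. It follows that
$$(m+1-j)\,\delta=2(L'_j-L_j).$$
Entries $1,\dots,j-1$ have the same positions in both patterns and $p'_j>p_j$, so $L'_j-L_j\le\delta$. Thus $m+1-j\le2$, which means that $j=m-1$. But then
$$m-1=j\le w_j\le p_j<p'_j\le m.$$
So $a=w_j=p_j=m-1$ and $w'_j=p'_j=m$. The $m-2$ common entries have values smaller than $m-1$ and occupy neither position $m-1$ nor position $m$, so they form a permutation $\omega\in\S_{m-2}$. The one remaining head entry is the largest, which is at least $m+1$ in both patterns.
\end{proof}

\subsection*{Note}

If $\mu$ is dropped from Theorem~\ref{th:only}(c), further pairs appear. Reflection in the antidiagonal preserves $\fp$ and $\exc$, so it pairs every pattern with its mirror image, and with Theorem~\ref{th:profile} it also pairs $321$ with $213$. It is natural to expect that these pairs and $\{321,132\}$ are the only ones for $(\fp,\exc)$. We have not been able to prove or disprove this. Our argument needs $\mu$ to isolate the sets $\P_M$, in which the occurrences of an arbitrary pattern can be described exactly.

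\end{document}
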